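\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Fs}{F_{\operatorname{sep}}}

\begin{document}

\title{Nilpotent centralizers by descent to a perfect subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McNinch proved that, for a connected reductive group over a field
  $F$ of good characteristic, the centralizer of a rational nilpotent
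  element with separable orbit has an $F$-split unipotent radical. We
  give a short proof which uses no cocharacters, no invariant theory
  and no description of the centralizer. Because the nilpotent orbits
  are finite in number, the element is conjugate over a separable
  closure of $F$ to one defined over the algebraic closure of the
  prime field. That field is perfect, and the theorem follows by
  Galois descent. The same argument applies in bad characteristic and
  to unipotent elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ over a field $F$, with Lie algebra
$\glie$, and a nilpotent element $X\in\glie(F)$. We are interested in
the centralizer $C=C_G(X)$ and its unipotent radical $R$. Over a
perfect field, the unipotent radical of any linear algebraic group is
defined over that field and is split. Over an imperfect field both
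properties can fail.

McNinch \cite[Theorem 28]{Mc} proved that $R$ is defined over $F$ and
$F$-split whenever the characteristic is good for $G$ and
\begin{equation}
  \label{eq:hyp}
  \text{$F$ is perfect, or the geometric orbit of $X$ is separable.}
\end{equation}
This theorem underlies his results on the finiteness of rational
nilpotent orbits and the convergence of orbital integrals over local
fields.

His proof depends on the structure of $C$. The work of Pommerening and
Premet (see \cite{Ja,Pr}) attaches to $X$ a class of \emph{associated}
cocharacters, and shows that each of them contracts $R$ and defines a
Levi decomposition of $C$. McNinch compares these with the optimal
cocharacters of Kempf and Rousseau, and deduces that one of them is
defined over $F$. A theorem on torus actions on unipotent groups then
shows that $R$ is split. The later treatments known to us also work
with a contracting cocharacter; see \cite[\S2.2]{Co1} for its
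rationality, and \cite[\S2.9]{MT} and \cite[2.1.10]{CGP} for the last
step.

We prove the theorem without any of this theory (Theorem
\ref{thm:main}). The separable closure $\Fs$ need not be perfect, but
it contains a perfect field $K$, the algebraic closure of the prime
field. As there are only finitely many nilpotent orbits, each of them
has a point over $K$. Separability lets us conjugate $X$ to such a
point by an element of $G(\Fs)$. Thus over $\Fs$ the group $C$ comes
from a perfect field, and it only remains to descend from $\Fs$ to
$F$.

The proof is in \S\ref{sec:main}. Besides textbook facts, it uses
Richardson's finiteness theorem \cite{Ri} and a special case of the
known fact that splitness descends along separable extensions. Both
have short proofs, which we include in \S\ref{sec:general}. Good
characteristic is needed only for the finiteness, so we also obtain
the theorem in every characteristic, for nilpotent and for unipotent
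elements (Theorem \ref{thm:all}).

The last two sections are complements. In \S\ref{sec:cochar} we
reverse the order of \cite{Mc} and deduce the rationality of an
associated cocharacter from the splitness of $R$. In
\S\ref{sec:example} we show that \eqref{eq:hyp} cannot be replaced by
the mere existence of a non-degenerate invariant form on $\glie$.

The individual devices used here are familiar. Moving a nilpotent
orbit to the algebraic closure of a finite field is a standard
reduction. Descent to the prime field is applied to the unipotent
variety in \cite[Lemma 4.4]{Co2}, and smooth transporters are used to
conjugate nilpotent sections in \cite{Co1}. What we have not seen
elsewhere is the observation that these devices suffice to prove
McNinch's theorem.

\section{Generalities concerning fields of definition}
\label{sec:general}

Let $k$ be an algebraically closed field containing $F$. Write $\Fs$
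for the separable closure of $F$ in $k$, put $\Gamma=\Gal(\Fs/F)$, and
write $K$ for the algebraic closure of the prime field in $k$. Since
the prime field is perfect, each element of $K$ is separable over it,
and hence over $F$. So
\[
  K\subset \Fs\subset k .
\]

Varieties and algebraic groups, centralizers included, are reduced and
are identified with their $k$-points. An orbit is separable exactly
when the scheme-theoretic stabilizers of its points are smooth. A
connected unipotent $F$-group is \emph{$F$-split} if it has a
subnormal series of $F$-subgroups whose quotients are $F$-isomorphic
to $\G_a$. The characteristic is \emph{good} for $G$ if it is $0$, or
if it divides no coefficient of the highest root of any irreducible
component of the root system.

\subsection{Standard facts}
We shall use the following.
\begin{enumerate}
\item[F1.] A connected reductive group over $\Fs$ arises by base
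  change from one over $K$. (It is split, so this follows from
  Chevalley's existence and isomorphism theorems
  \cite[10.1.1, 16.3.2]{Sp}.)
\item[F2.] Let $E\subset k$ be perfect. If a closed subgroup of a
  linear algebraic $E$-group is the zero set of equations over $E$,
  then this subgroup and its unipotent radical are defined over $E$
  \cite[12.1.7]{Sp}. Every connected unipotent $E$-group is $E$-split
  \cite[15.5]{Bo}.
\item[F3.] A non-empty smooth scheme of finite type over $\Fs$ has an
  $\Fs$-point \cite[AG.13.3]{Bo}.
\item[F4.] A closed subvariety of an $F$-variety is defined over $F$
  if it is defined over $\Fs$ and its set of $\Fs$-points is
  $\Gamma$-stable \cite[AG.14.4]{Bo}.
\item[F5.] The image of an $F$-split unipotent group under an
  $F$-homomorphism is $F$-split \cite[15.4]{Bo}.
\end{enumerate}

\subsection{Forms of unipotent groups}
The following is a special case of \cite[14.3.8]{Sp}.

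\begin{lem}
  \label{lem:split}
  Let $U$ be a connected unipotent $F$-group which, over $\Fs$, arises
  by base change from a $K$-group. Then $U$ is $F$-split.
\end{lem}

\begin{proof}
  The groups $(U,U)$ and $U/(U,U)$ satisfy the same hypothesis, and an
  extension of split groups is split. By induction on the dimension,
  we may therefore suppose that $U$ is commutative.

  By F2, $U$ splits over $\Fs$, and hence over a finite Galois
  extension $E/F$, say of degree $d$. The Weil restriction
  $W=\Res_{E/F}(U_{/E})$ is then a successive extension of copies of
  $\Res_{E/F}\G_a\simeq\G_a^d$, so it is $F$-split. Over $E$, the
  group $W$ is a product of $d$ copies of $U$ permuted by $\Gal(E/F)$.
  The sum map thus descends to a surjective $F$-homomorphism $W\to U$,
  and F5 applies.
\end{proof}

\subsection{Finiteness of the number of nilpotent orbits}
The next result and its proof are Richardson's \cite{Ri}; see also
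\cite[\S2.8]{Ja}.

\begin{prop}
  \label{prop:finite}
  A connected reductive group $G$ over an algebraically closed field
  of good characteristic has finitely many nilpotent orbits in
  $\glie$.
\end{prop}

\begin{proof}
  Central isogenies and central torus factors do not affect the set of
  nilpotent orbits \cite[\S2.7]{Ja}. So it is enough to treat one
  group for each irreducible root system. Take $\GL(V)$,
  $\operatorname{SO}(V)$ or $\operatorname{Sp}(V)$ in the classical
  types, and the adjoint group acting on $V=\glie$ in the exceptional
  types. In good characteristic the trace form of $V$ is
  non-degenerate on $\glie$ \cite[I.5.3]{SS}. Hence
  $\gl(V)=\glie\oplus\glie^\perp$ as $G$-modules, and
  $[\gl(V),Y]\cap\glie=[\glie,Y]$ for $Y\in\glie$.

  Let $\mathcal O$ be one of the finitely many nilpotent
  $\GL(V)$-orbits, and let $Z$ be an irreducible component of
  $\mathcal O\cap\glie$; it is $G$-stable. Let $Y\in Z$. The
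  stabilizer scheme of $Y$ in $\GL(V)$ is open in a linear space,
  hence smooth, so $T_Y\mathcal O=[\gl(V),Y]$. Therefore
  $T_YZ\subset[\glie,Y]$, and
  \[
    \dim Z\le\dim\,[\glie,Y]\le\dim\Ad(G)Y .
  \]
  Every $G$-orbit in $Z$ is thus open, and $Z$ is a single orbit.
\end{proof}

\section{The unipotent radical of a nilpotent centralizer}
\label{sec:main}

Let $G$ be a connected reductive $F$-group in good characteristic, and
let $X\in\glie(F)$ be a nilpotent element satisfying \eqref{eq:hyp}.
Using F1, fix a $K$-structure on $G$ which induces its given
$\Fs$-structure. It need not be compatible with the action of
$\Gamma$.

\begin{lem}
  \label{lem:conj}
  There are $X_0\in\glie(K)$ and $g\in G(\Fs)$ with $X=\Ad(g)X_0$.
\end{lem}

\begin{proof}
  The nilpotent variety $\NN\subset\glie$ is cut out by equations over
  $K$, as one sees in a faithful representation over $K$. By
  Proposition \ref{prop:finite}, applied over $K$, there are finitely
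  many $G(K)$-orbits in $\NN(K)$. Choose representatives
  $X_1,\dots,X_n$. The complement of $\bigcup_i\Ad(G)X_i$ in $\NN$ is
  constructible over the algebraically closed field $K$ and has no
  $K$-point, so it is empty. Thus $X$ lies in the $G$-orbit of some
  $X_0\in\glie(K)$.

  Let $T$ be the scheme-theoretic fibre over $X$ of the $\Fs$-morphism
  $G\to\glie$, $g\mapsto\Ad(g)X_0$. It is non-empty, and we need an
  $\Fs$-point of it. If $F$ is perfect, then $\Fs$ is algebraically
  closed and such a point exists. If the orbit is separable, then $T$
  is smooth, since over $k$ it is a translate of the stabilizer scheme
  of $X_0$. In that case F3 gives the point.
\end{proof}

\begin{theorem}
  \label{thm:main}
  The centralizer $C=C_G(X)$ and its unipotent radical $R$ are defined
  over $F$, and $R$ is $F$-split.
\end{theorem}

\begin{proof}
  Write $X=\Ad(g)X_0$ as in Lemma \ref{lem:conj}. Since $K$ is
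  perfect, $C_0=C_G(X_0)$ and $R_0=R_u(C_0)$ are defined over $K$, by
  F2. Hence $C=gC_0g^{-1}$ and $R=gR_0g^{-1}$ are defined over $\Fs$,
  and $R$ is $\Fs$-isomorphic to $R_0$.

  Each $\gamma\in\Gamma$ extends to an automorphism of $k$. Through
  the $F$-structure, this extension acts on $G(k)$ as a group
  automorphism and a Zariski homeomorphism, and it preserves
  unipotence. As it fixes $X$, it preserves $C$. It therefore
  preserves $R$, the largest closed connected normal unipotent
  subgroup of $C$. By F4, both $C$ and $R$ are defined over $F$.
  Finally, $R$ is $F$-split by Lemma \ref{lem:split}.
\end{proof}

This completes the proof of McNinch's theorem. With stronger
finiteness theorems in place of Proposition \ref{prop:finite}, the
same proof gives more.

\begin{theorem}
  \label{thm:all}
  Let $G$ be a connected reductive group over a field $F$ of any
  characteristic. Let $x$ be a nilpotent element of $\glie(F)$ or a
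  unipotent element of $G(F)$. If $F$ is perfect or the orbit of $x$
  is separable, then the unipotent radical of $C_G(x)$ is defined over
  $F$ and is $F$-split.
\end{theorem}

\begin{proof}
  In every characteristic, a connected reductive group over an
  algebraically closed field has finitely many nilpotent orbits (see
  \cite{HS} and \cite[\S2.8]{Ja}) and finitely many unipotent classes
  \cite{Lu}. The unipotent variety, like $\NN$, is cut out by
  equations over $K$. So the proofs of Lemma \ref{lem:conj} and
  Theorem \ref{thm:main} apply to $x$, with conjugation replacing the
  adjoint action in the unipotent case.
\end{proof}

\section{Rationality of associated cocharacters}
\label{sec:cochar}

Keep the assumptions of Theorem \ref{thm:main}. We now recover the
other rationality statements of \cite{Mc}, namely Theorem 26,
Proposition 27 and Corollary 29. They concern associated cocharacters,
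so here we do need the geometric theory.

A cocharacter $\phi$ of $G$ is \emph{associated} with $X$ if
$\Ad(\phi(t))X=t^2X$ for all $t$, and if $\phi(\G_m)\subset(L,L)$ for a
Levi subgroup $L$ such that $X\in\Lie(L)$ and every torus of $C_L(X)$
is central in $L$. Over an algebraically closed field of good
characteristic, the following is known \cite[5.3, 5.9--5.11]{Ja}.
Associated cocharacters exist and form one $C$-conjugacy class. They
all define the same parabolic subgroup $P(\phi)$. The centralizer
$C_\phi$ of $\phi(\G_m)$ in $C$ is reductive, and $C=C_\phi\ltimes R$.
In particular, $R$ acts simply transitively on the set of cocharacters
associated with $X$.

\begin{theorem}
  Some cocharacter $\phi$ associated with $X$ is defined over $F$.
  Consequently $P(\phi)$ and the Levi decomposition
  $C=C_\phi\ltimes R$ are defined over $F$.
\end{theorem}

\begin{proof}
  Let $\mathcal A$ be the set of cocharacters associated with $X$ and
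  defined over $\Fs$. Write $X=\Ad(g)X_0$ as in Lemma \ref{lem:conj},
  and choose $\phi_0$ associated with $X_0$ over $K$. Maximal tori
  remain maximal under field extension, so $\phi_0$ is still
  associated with $X_0$ over $k$. Thus
  $\Int(g)\circ\phi_0\in\mathcal A$, and $\mathcal A$ is non-empty.

  For $\phi,\phi'\in\mathcal A$, the equation
  $\Int(r)\circ\phi=\phi'$ defines a closed $\Fs$-subscheme of $R$
  with exactly one $k$-point. Over $k$ it is a translate of the fixed
  point scheme of $\phi(\G_m)$ on $R$, which is smooth
  \cite[A.8.10]{CGP}. By F3 the point lies in $R(\Fs)$. So $R(\Fs)$
  acts simply transitively on $\mathcal A$.

  Extending automorphisms to $k$ as before, we see that $\Gamma$
  preserves $\mathcal A$. Hence $\mathcal A$ is a principal
  homogeneous space for the $\Gamma$-group $R(\Fs)$
  \cite[I.5.2]{Se}. Since $R$ is $F$-split and $H^1(F,\G_a)=0$, the
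  set $H^1(F,R)$ is trivial. So $\Gamma$ fixes some
  $\phi\in\mathcal A$, and this $\phi$ is defined over $F$. Then so are
  $C_\phi$ and $P(\phi)$, by \cite[13.3.1, 15.1.2]{Sp}.
\end{proof}

\section{An example: a group of type $A_1\times A_1$}
\label{sec:example}

The abstract of \cite{Mc} gives as its hypothesis the existence of a
non-degenerate invariant form on $\glie$, whereas the theorem in the
body of that paper assumes \eqref{eq:hyp}. For the standard groups of
\cite[\S2]{Mc}, which satisfy a further condition on the derived
group, all orbits are separable. The form alone is not enough, as we
now show.

Let $F$ have characteristic $2$, let $t\in F$ be a non-square, and put
\[
  G=\{(a,b)\in\GL_2\times\GL_2\mid\det a=\det b\}/\G_m ,
\]
where $\G_m$ is embedded diagonally as scalars. This group has type
$A_1\times A_1$, so the characteristic is good. The form
$\tr(AA')-\tr(BB')$ on $\gl_2\oplus\gl_2$ is non-degenerate, and the
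vector $e=(1,1)$ is isotropic. Thus $\glie=e^\perp/ke$ carries a
non-degenerate invariant form.

Let $Y=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$ and
let $X\in\glie(F)$ be the image of $(Y,Y)$. The matrix $N=Y-\sqrt t$
has square zero, and $X$ is also the image of $(N,N)$; so $X$ is
nilpotent. A pair $(a,b)$ centralizes $X$ exactly when
$aYa^{-1}=bYb^{-1}=Y+c$ for a scalar $c$, and comparing eigenvalues
gives $c=0$. It follows that $C$ consists of the classes of the pairs
$(1+\beta N,1+\beta'N)$ with $\beta,\beta'\in k$. In particular $C=R$.

The first projection $G\to\PGL_2$ maps $R$ onto the curve
\[
  D=\{[x+yY]\mid x^2+ty^2\ne0\}.
\]
If $R$ were defined over $F$ and $F$-split, then $D$ would be
$F$-isomorphic to $\G_a$, by F5. Now an $F$-morphism from the affine
line to $D$ is given by coprime polynomials $x,y\in F[s]$ for which
$x^2+ty^2$ is a non-zero constant. Since $t$ is not a square, the
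leading terms of $x^2$ and $ty^2$ cannot cancel, so $x$ and $y$ are
constant. Thus the conclusion of Theorem \ref{thm:main} fails for $X$.

\end{document}
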